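\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Prime factors and symmetries of exotic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baykur and Sunukjian that a
surface of positive genus and nonnegative square, with simply connected
complement and nonzero relative Seiberg--Witten invariant, has a
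projectively rigid exotic copy. The same argument proves their theorem
on successive symmetry breaking. Unique factorization takes the place
of the convex geometry in their proofs: rim surgery with a twist knot
multiplies the relative invariant by a prime, from which one can read
off both the knot and, up to sign, the homology class of the surgery
curve.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry of a knotted surface preserves the invariants of the
surface, and therefore permutes their prime factors. If a prime factor
points in a definite homological direction, and no other factor
resembles it, then every symmetry preserves that direction. We use this
observation to control the symmetries of exotic surfaces.

Let $F$ be a closed connected oriented surface of genus $g\geq1$,
smoothly embedded in a closed oriented smooth $4$--manifold $X$. All
homeomorphisms and diffeomorphisms of $4$--manifolds below preserve
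orientation. Write
\[
 \E^\infty(X,F)\subseteq\E^0(X,F)\subseteq\Mod(F)
\]
for the groups of mapping classes induced by diffeomorphisms and by
homeomorphisms of $(X,F)$ that preserve the orientation of $F$. The
surface is \emph{smoothly flexible} if the first group is all of
$\Mod(F)$, and \emph{topologically flexible} if the second is. The
action on homology gives a homomorphism
\[
 \rho\colon\Mod(F)\rightarrow
 \PSp\bigl(H_1(F;\Z)\bigr)=\Sp\bigl(H_1(F;\Z)\bigr)/\{\pm I\},
\]
and $F$ is \emph{projectively rigid} if $\rho$ is trivial on
$\E^\infty(X,F)$.

These groups go back to Montesinos, Iwase and Hirose
\cite{Montesinos,Iwase,Hirose}. Recently Niu \cite{Niu} used the
fundamental group of the exterior to produce surfaces of every genus
$g\geq3$ for which both are trivial. When the exterior is simply
connected that tool is unavailable. The main theorem of Baykur and
Sunukjian \cite{BS} shows that gauge theory can still exclude almost
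all smooth homological symmetries.

\begin{thmx}[Projective rigidity \cite{BS}]
\label{thm:a}
Assume that $X$ and $X\setminus\nu F$ are simply connected, that
$F^2\geq0$, and that the relative Seiberg--Witten invariant of $(X,F)$
does not vanish. Then there is a projectively rigid surface
$F'\subset X$, topologically isotopic to $F$, such that $(X,F')$ is not
diffeomorphic to $(X,F)$.
\end{thmx}

They also show that the symmetries can be obstructed one homology line
at a time. Given a basis $v_1,\ldots,v_{2g}$ of $H_1(\Sigma_g;\Z)$, let
$P_k\subseteq\PSp(2g,\Z)$ consist of the classes of the matrices $A$
with $Av_i=\pm v_i$ for each $i\leq k$. In particular
$P_0=\PSp(2g,\Z)$.

\begin{thmx}[Successive symmetry breaking \cite{BS}]
\label{thm:b}
In each genus $g\geq1$ one can find smoothly embedded surfaces
$F_0,\ldots,F_{2g}$ in a closed simply connected oriented smooth
$4$--manifold $X_g$, together with identifications $F_k\cong\Sigma_g$
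and an integral basis of $H_1(\Sigma_g;\Z)$, such that:
\begin{enumerate}
\item $F_0$ is smoothly flexible;
\item the $F_k$ are topologically flexible and topologically isotopic
to one another;
\item no two of the pairs $(X_g,F_k)$ are diffeomorphic;
\item $\rho\bigl(\E^\infty(X_g,F_k)\bigr)\subseteq P_k$ for all $k$,
and $P_0\supsetneq P_1\supsetneq\cdots\supsetneq P_{2g}=\{1\}$.
\end{enumerate}
\end{thmx}

We prove Theorem~\ref{thm:a} in Section~\ref{sec:rigid} and
Theorem~\ref{thm:b} in Section~\ref{sec:filtration}. From \cite{BS} we
take the plan of doing $2g$ rim surgeries along a basis with connected
intersection graph, and of starting from a Lefschetz fiber in
Theorem~\ref{thm:b}. We also rely on the same theorems of
Fintushel--Stern and Boyer. The difficulty is that the invariant of $F$
is unknown, and its interaction with the surgery factors could create
unwanted symmetries. In \cite{BS} this is overcome with Newton
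polytopes. A compactness argument with difference bodies shows that a
very large zonotope remains visible after Minkowski addition, and a
lattice point count distinguishes the pairs. Theorem~\ref{thm:b} is
derived separately, by showing that flexibility collapses the initial
polytopes to points.

Our argument needs none of these steps. We reduce the invariant to one
Laurent polynomial by taking a greatest common divisor. It has finitely
many prime factors, so almost every twist knot contributes a new one,
and using a different twist knot for each curve keeps the new primes
from being permuted.

Unique factorization has been applied to knot surgery before. Sunukjian
\cite{SunukjianNote} counted irreducible factors to prove that knots
with different Alexander polynomials give different knot surgeries, and
noted that this applies to rim surgery. Juh\'asz, Miller and Zemke
\cite{JMZ} distinguished surfaces in the $4$--ball by counting the
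irreducible factors that divide a Floer-theoretic invariant. The way we
distinguish pairs is due to these authors. What we add is to follow the
individual primes and the directions they record, which is what yields
rigidity.

\section{Rigidity from prime factors}
\label{sec:rigid}

Throughout this section $X$ and $X\setminus\nu F$ are simply connected
and $F^2\geq0$. Put
\[
 V=H_1(F;\Z),\qquad
 \Lambda=\Z[V]\cong\Z[x_1^{\pm1},\ldots,x_{2g}^{\pm1}],
\]
and write $e^v\in\Lambda$ for the monomial given by $v\in V$. The ring
$\Lambda$ is a unique factorization domain whose units are the
$\pm e^v$. The symbol $\doteq$ means equality up to a unit. A lattice
isomorphism $A$ acts on group rings by $e^v\mapsto e^{Av}$.

\subsection{Rim surgery and the relative invariant}

We first state the results we quote. An oriented nonseparating simple
closed curve $\gamma\subset F$ has a neighborhood $S^1\times(B^3,I)$ in
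$(X,F)$. \emph{Rim surgery} with a knot $K$ ties $K$ into the arc $I$.
The resulting surface $F_{K,\gamma}\subset X$ comes with an
identification with $F$, which we use without comment. It is homologous
to $F$ and again has simply connected complement
\cite[Section~2]{FS}.

\begin{prop}[Boyer {\cite[Theorem~F]{Boyer}}; see also
{\cite[Theorem~7.1]{SunukjianIsotopy}}]
\label{prop:boyer}
In a closed simply connected $4$--manifold, two homologous surfaces of
the same genus with simply connected complements are topologically
ambient isotopic.
\end{prop}

Suppose for now that $F^2=0$, and let $M$ be the exterior of $F$, so
that $\partial M\cong F\times S^1$. Sending a curve $\gamma$ to its rim
torus $\gamma\times S^1$ defines a homomorphism
\[
 V\rightarrow H_2(M;\Z)\cong H^2(M,\partial M;\Z).
\]
It is injective because $H_3(M,\partial M)\cong H^1(M)=0$. Let
$\mathfrak s_{\pm(g-1)}$ be the ${\rm Spin}^c$ structures on
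$\partial M$ pulled back from $F$ with
$\langle c_1,[F]\rangle=\pm(2g-2)$. Let $\mathcal S_F$ be the set of
relative ${\rm Spin}^c$ structures on $M$ with one of these boundary
values. Here the identification along the boundary is part of the data,
as in \cite[Section~4]{FSS}. The group $H^2(M,\partial M;\Z)$ acts
freely on $\mathcal S_F$, and hence so does $V$.

The \emph{relative Seiberg--Witten invariant}
\cite{FSAddendum,FSS} is a finitely supported integer-valued function
on $\mathcal S_F$, defined up to a sign for each boundary value. We
regard it as an element
\[
 f_F\in\Z[\mathcal S_F].
\]
Since $V$ acts freely, $\Z[\mathcal S_F]$ is a free $\Lambda$--module,
and any set of orbit representatives is a basis.

\begin{prop}[Fintushel--Stern \cite{FS,FSAddendum}; see also
{\cite[Section~4]{FSS}}]
\label{prop:FS}
Let $F^2=0$. Up to the signs just mentioned, the following hold.
\begin{enumerate}
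\item There is a $V$--equivariant identification of
$\mathcal S_{F_{K,\gamma}}$ with $\mathcal S_F$ under which
\[
 f_{F_{K,\gamma}}=\Delta_K\bigl(e^{[\gamma]}\bigr)\,f_F,
\]
where $\Delta_K$ is the symmetrized Alexander polynomial.
\item A diffeomorphism $\Phi\colon(X,F)\to(X',F')$ induces a bijection
$\mathcal S_F\to\mathcal S_{F'}$ which takes $f_F$ to $f_{F'}$ and is
equivariant with respect to the map $A_\Phi$ induced on rim classes.
\end{enumerate}
\end{prop}

Here $A_\Phi=(\Phi|_F)_*$ if $\Phi|_F$ preserves orientation. Otherwise
$\Phi$ also reverses the meridian, and $A_\Phi=-(\Phi|_F)_*$. The
references index the invariant by first Chern classes, which doubles
the exponents in (1).

When $F^2=m>0$, the relative invariant is by definition that of the
proper transform of $F$ after blowing up $m$ of its points. This is a
surface of square zero with simply connected complement, and the
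blow-down map identifies it with $F$.

\subsection{The rim divisor}

Assume from now on that $f_F\neq0$. Define the \emph{rim divisor}
\[
 D_F\in\Lambda\setminus\{0\}
\]
to be the greatest common divisor of the coordinates of $f_F$ in a
basis of orbit representatives. Changing representatives or signs
multiplies each coordinate by a unit, so $D_F$ is well defined up to a
unit.

\begin{lem}
\label{lem:divisor}
Let $F^2\geq0$.
\begin{enumerate}
\item The invariant of $F_{K,\gamma}$ is nonzero, and
$D_{F_{K,\gamma}}\doteq\Delta_K(e^{[\gamma]})\,D_F$.
\item If $\Phi\colon(X,F)\to(X',F')$ is a diffeomorphism, then
$A_\Phi(D_F)\doteq D_{F'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F^2=0$. By Proposition~\ref{prop:FS}, up to sign, rim surgery
multiplies every coordinate by $\Delta_K(e^{[\gamma]})\neq0$, and
$\Phi$ applies the ring isomorphism $A_\Phi$ to every coordinate. Both
claims follow.

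Let $F^2>0$. Blow up in oriented charts where the pair is
$(\C^2,\C\times0)$. For (1), take these charts away from the surgery,
so that the two operations commute. For (2), isotope $\Phi$ through
diffeomorphisms of pairs so that it matches the blow-up points and is
linear near each of them. The group of orientation-preserving real
linear automorphisms of $(\C^2,\C\times0)$ has two components,
containing the identity and complex conjugation. We can thus make
$\Phi$ equal to one of these maps near each point. It then lifts to the
blow-ups, with the same $A_\Phi$. Taking $\Phi={\rm id}$ shows also
that the choice of points and charts is immaterial.
\end{proof}

\subsection{Twist knots give primes}

For $n\geq1$, let $K_n$ be the twist knot with Seifert matrix
$\left(\begin{smallmatrix}1&1\\0&n\end{smallmatrix}\right)$. Its
Alexander polynomial is $nt-(2n-1)+nt^{-1}$. For a primitive class
$v\in V$, set
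\[
 p_{n,v}:=\Delta_{K_n}(e^v)=ne^{v}-(2n-1)+ne^{-v}.
\]
Note that $A(p_{n,v})=p_{n,Av}$ for every automorphism $A$ of $V$.

\begin{lem}
\label{lem:primes}
Each $p_{n,v}$ is prime in $\Lambda$. If $p_{n,v}\doteq p_{m,w}$, then
$n=m$ and $v=\pm w$.
\end{lem}

\begin{proof}
Extend $v$ to a basis of $V$, so that $e^v=x_1$ and
\[
 p_{n,v}\doteq nx_1^2-(2n-1)x_1+n.
\]
This quadratic has coprime coefficients and discriminant $1-4n<0$. It
is therefore irreducible in $\Z[x_1]$, hence prime in
$\Z[x_1,\ldots,x_{2g}]$, and it stays prime when the variables are
inverted.

Multiplication by a unit translates the exponents and changes the
coefficients by an overall sign. Thus $p_{n,v}\doteq p_{m,w}$ gives
$n=m$, and makes $\{0,\pm v\}$ a translate of $\{0,\pm w\}$. Both sets
have barycenter $0$, so they coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:a}}

Choose a chain of oriented simple closed curves
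$\gamma_1,\ldots,\gamma_{2g}$ on $F$: consecutive curves cross once,
and the others are disjoint. Their classes $v_1,\ldots,v_{2g}$ form a
basis of $V$, which we use to define the groups $P_k$. If a symplectic
map satisfies $Av_i=\varepsilon_iv_i$ with $\varepsilon_i=\pm1$ for all
$i$, then $v_i\cdot v_{i+1}\neq0$ forces
$\varepsilon_i=\varepsilon_{i+1}$, and so $A=\pm I$. Hence
\begin{equation}
\label{eq:last}
 P_{2g}=\{1\}.
\end{equation}

Up to units, $D_F$ has finitely many prime factors. By
Lemma~\ref{lem:primes}, there is therefore an integer $N\geq0$ such
that
\begin{equation}
\label{eq:N}
 p_{n,v}\nmid D_F
 \qquad\text{for all $n>N$ and all primitive $v$.}
\end{equation}

\begin{thm}
\label{thm:main}
Let $(X,F)$ be as in Theorem~\ref{thm:a}. Put $F_0=F$, and for
$k=1,\ldots,2g$ let $F_k$ be obtained from $F_{k-1}$ by rim surgery
along $\gamma_k$ with the knot $K_{N+k}$. Then the $F_k$ are
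topologically isotopic, no two of the pairs $(X,F_k)$ are
diffeomorphic, and
\[
 \rho\bigl(\E^\infty(X,F_k)\bigr)\subseteq P_k
 \qquad(0\leq k\leq2g).
\]
\end{thm}

\begin{proof}
Proposition~\ref{prop:boyer} gives the topological isotopies. By
Lemma~\ref{lem:divisor}(1),
\begin{equation}
\label{eq:product}
 D_{F_k}\doteq D_F\,p_{N+1,v_1}\cdots p_{N+k,v_k}.
\end{equation}
Counted with multiplicity, $D_{F_k}$ has exactly $k$ more prime factors
than $D_F$. By Lemma~\ref{lem:divisor}(2), the number of prime factors
is a diffeomorphism invariant of the pair, so the pairs are distinct.

Let $A$ be the action on $V$ of an element of $\E^\infty(X,F_k)$, and
let $i\leq k$. Since $A(D_{F_k})\doteq D_{F_k}$, the prime
$A(p_{N+i,v_i})=p_{N+i,Av_i}$ divides $D_{F_k}$. It does not divide
$D_F$, by \eqref{eq:N}. So by \eqref{eq:product} it equals some
$p_{N+j,v_j}$ up to a unit. Lemma~\ref{lem:primes} gives $j=i$ and
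$Av_i=\pm v_i$.
\end{proof}

By \eqref{eq:last}, the surface $F'=F_{2g}$ is projectively rigid. This
proves Theorem~\ref{thm:a}. \qed

\begin{remark}
The largest $n$ for which some $p_{n,v}$ divides $D_{F'}$ is $N+2g$,
and this number is an invariant of $(X,F')$. Varying $N$ therefore
gives infinitely many pairwise nondiffeomorphic projectively rigid
copies of $F$.
\end{remark}

\section{Successive knottings of a flexible fiber}
\label{sec:filtration}

Theorem~\ref{thm:main} already gives the symmetry bounds of
Theorem~\ref{thm:b}, for any initial surface. It remains to supply a
flexible one and to see that the bounds decrease strictly.

\subsection{The initial surface}

As in \cite{BS}, we use a fiber of a Lefschetz fibration whose
monodromy is the whole mapping class group.

\begin{lem}
\label{lem:fiber}
For each $g\geq1$, some pair $(X_g,F_0)$ satisfying the hypotheses of
Theorem~\ref{thm:a} has $F_0$ smoothly flexible, of genus $g$ and
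square zero.
\end{lem}

\begin{proof}
Take a finite set $\mathcal C$ of nonseparating simple closed curves on
$\Sigma_g$ whose Dehn twists generate $\Mod(\Sigma_g)$
\cite[Chapter~4]{FM}. Enlarge it to contain curves representing the
standard generators of $\pi_1(\Sigma_g)$. The chain relation
\[
 (t_{\gamma_1}\cdots t_{\gamma_{2g}})^{4g+2}=1
\]
holds in $\Mod(\Sigma_g)$, and for each $c\in\mathcal C$ it has a
conjugate in which $t_c$ appears. The product of these conjugates is a
positive factorization of the identity. It defines a Lefschetz
fibration $X_g\to S^2$ whose vanishing cycles include $\mathcal C$
\cite[Section~8.2]{GS}. Let $F_0$ be a regular fiber.

The exterior of $F_0$ is $\Sigma_g\times D^2$ with $2$--handles attached
along the vanishing cycles. Hence it is simply connected, and so is
$X_g$. As the meridian bounds in the exterior, some $2$--cycle meets
$F_0$ once, and $[F_0]\neq0$ in $H_2(X_g;\R)$. Under this condition
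Gompf's theorem \cite[Theorem~10.2.18]{GS} gives a symplectic form on
$X_g$ for which $F_0$ is symplectic. In a closed simply connected
symplectic $4$--manifold, a symplectic surface of positive genus and
nonnegative square with simply connected complement has nonzero
relative invariant; see \cite[Section~6]{FS} and
\cite[Remark~1]{FSAddendum}.

Finally, transporting $F_0$ around a loop of regular values is an
isotopy of embeddings from the inclusion to the monodromy of the loop.
By isotopy extension, every monodromy extends to a diffeomorphism of
$X_g$. Thus $\E^\infty(X_g,F_0)$ contains $t_c$ for all
$c\in\mathcal C$, and these generate $\Mod(F_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:b}}

Apply Theorem~\ref{thm:main} to the pair in Lemma~\ref{lem:fiber}. In
view of \eqref{eq:last}, only topological flexibility and the
strictness of $P_k\subseteq P_{k-1}$ are left to check.

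An orientation-preserving homeomorphism of $F_0$ is isotopic to a
diffeomorphism, which extends over $X_g$. Spreading the isotopy over
the radial coordinate of $\nu F_0=F_0\times D^2$, we see that the
homeomorphism itself extends. Conjugation by a homeomorphism
$(X_g,F_0)\to(X_g,F_k)$ shows that every $F_k$ is topologically
flexible.

Since the intersection form of $F_0$ is unimodular, there is a class
$w\in V$ with $v_k\cdot w=1$ and $v_i\cdot w=0$ for $i\neq k$. The
symplectic transvection $x\mapsto x+(x\cdot w)w$ fixes
$v_1,\ldots,v_{k-1}$. It sends $v_k$ to $v_k+w$, which is not
$\pm v_k$ because $v_k\cdot(v_k+w)=1$. Its class therefore lies in
$P_{k-1}\setminus P_k$. \qed

\begin{example}
If $F$ is smoothly flexible, then \eqref{eq:N} holds with $N=0$.
Indeed, $\Mod(F)$ acts transitively on primitive classes, so if one
$p_{n,v}$ divided $D_F$, then infinitely many nonassociate primes
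would. For the torus $F_0\subset X_1$ of Lemma~\ref{lem:fiber}, we may
thus use the trefoil $K_1$ and the knot $K_2=5_2$ along curves
representing a symplectic basis $a,b$. This gives
\[
 D_{F_2}\doteq D_{F_0}\,(e^a-1+e^{-a})(2e^b-3+2e^{-b}).
\]
A smooth symmetry of $F_2$ fixes each of the last two factors, so it
preserves $\Z a$ and $\Z b$ and acts as $\pm I$.
\end{example}

\section{Final comments}

Because $p_{n,-v}=p_{n,v}$, the new primes do not detect $-I$, and the
Torelli group acts trivially on $\Lambda$. Our proof therefore stops at
the same point as that of \cite{BS}, and does not address the question
raised there of whether a topologically flexible surface of positive
genus can have trivial smooth extendable group. The hyperbolic example
in \cite[Theorem~C]{BS} is independent of the two theorems above, and
we have not reproved it.

\end{document}
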